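\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Pe}{\Phi_{\mathrm e}}
\newcommand{\Px}{\Phi_{\mathrm{ext}}}
\newcommand{\nee}{n_{\mathrm e}}
\newcommand{\HH}{\mathscr H}
\newcommand{\VV}{\mathscr V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cak}{\mathcal K}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf From trapped Vlasov--Poisson systems to the Euler and Lake Equations:\\ a proof without free boundary regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barr\'e, Chiron, Goudon and Masmoudi on the convergence of a strongly confined Vlasov--Poisson system with finite charge to the Incompressible Euler or Lake Equations. The limit is set in a domain selected by the trap, and the main difficulty is to control the confining force near its boundary. We replace the regularity theory of the obstacle problem, used so far for this purpose, by one formula for third differences of the Newtonian potential. A single Gr\"onwall estimate then covers quadratic and general traps, with or without a Fokker--Planck term. It involves no compactness argument and comes with a rate.
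\end{abstract}

\noindent{\small{\bf Key words.} Vlasov--Poisson system. Vlasov--Poisson--Fokker--Planck system. Lake equations. Quasi--neutral regime. Modulated energy. Equilibrium measure.}

\smallskip
\noindent{\small{\bf MSC Subject Classification.} 35Q83, 35Q35, 82D10.}

\section{Introduction}

\subsection{Charged particles in a strong trap}

Consider a distribution of particles $f_\eps(t,x,v)\ge0$, with $x,v\in\R^N$ and $N\ge1$, which obeys
\begin{equation}\tag{V}\label{V}
\partial_tf_\eps+v\cdot\nabla_xf_\eps-\frac1\eps\nabla_x\big(\Px+\Gamma\star\rho_\eps\big)\cdot\nabla_vf_\eps
=\gamma\,\nabla_v\cdot(vf_\eps+\theta\nabla_vf_\eps).
\end{equation}
Here $\Gamma$ is the radial fundamental solution of $-\Delta$, positive if $N\geq3$, and $\Px$ is a confining potential. The density, current and kinetic pressure are
\[
\rho_\eps=\int f_\eps\ud v,\qquad J_\eps=\int vf_\eps\ud v,\qquad \mathbb P_\eps=\int v\otimes v\,f_\eps\ud v,
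\]
and the total charge $\mm=\int\rho_\eps\ud x\in(0,\infty)$ is fixed. The choice $\gamma=0$ gives the Vlasov--Poisson system, a model for trapped non neutral plasmas \cite{DO}. The choice $\gamma=1$ adds friction and noise, at a temperature $\theta=\theta_\eps>0$.

As $\eps\to0$, the force can stay bounded on the cloud only if the repulsion balances the trap. One therefore expects $\rho_\eps$ to approach an equilibrium $\nee=\mathbf 1_\Omega\Delta\Px$, for a bounded domain $\Omega$. For instance, $\Omega$ is a ball and $\nee=\mathbf 1_\Omega$ when $\Px=|x|^2/(2N)$. The current should approach $\nee V$, where $V$ solves the Lake Equation
\begin{equation}\tag{LE}\label{LE}
\left\{\begin{array}{ll}
\partial_tV+(V\cdot\nabla)V+\gamma V+\nabla p=0,\qquad\nabla\cdot(\nee V)=0\quad&\text{in }\Omega,\\
V\cdot\nu=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
with $\nu$ the outward normal. For quadratic traps, $\nee$ is constant in $\Omega$ and \eqref{LE} is the Incompressible Euler system, with friction if $\gamma=1$.

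This limit was established by Barr\'e, Chiron, Goudon and Masmoudi \cite{BCGM}, who adapted the modulated energy method of Brenier \cite{Bre} to a finite charge. The boundary enters their proof through the inequality
\begin{equation}\label{key}
|U\cdot\nabla\Pe|\le C\,\Pe ,
\end{equation}
where $\Pe$ is the total equilibrium potential and $U$ extends $V$ outside $\Omega$. For a ball it can be read off an explicit formula. For an ellipsoid, it is derived in \cite{BCGM} by expansions in ellipsoidal coordinates. For a general trap, it rests on the theorems of Frehse \cite{Fre} and Kinderlehrer--Nirenberg \cite{KN}, and on third derivatives of $\Pe$ up to the free boundary. The limit is then identified by means of weak compactness, normal traces of divergence--measure fields \cite{CF} and a convex functional of measures. The Fokker--Planck case is treated separately, through entropy dissipation.

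More recently, Rosenzweig and Serfaty \cite{RS} derived \eqref{LE} from particle systems with Coulomb or Riesz interactions; see also the survey \cite{Ros}. Following Han-Kwan and Iacobelli \cite{HKI}, they absorb the pressure into a corrector, which makes the argument quantitative. Their proof of \eqref{key} again relies on regularity theory for the obstacle problem.

The proof given here is simpler in two respects.
\begin{itemize}
\item We obtain \eqref{key}, for all traps at once, directly from the Newtonian potential. A point at distance $r$ from a $C^1$ domain is followed, at spacing $2r$, by three aligned points of the domain. A function that vanishes in $\Omega$ thus coincides there with one of its third differences, and third differences of $\Gamma$ are integrable. Three applications of this remark prove \eqref{key}. The boundary is never flattened, its regularity is never improved, and the Hessian of $\Pe$ is never estimated.
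\item All the remainders in the modulated energy balance are written in the form $\int(\rho_\eps-\nee)\varphi\ud x$ and bounded by one Cauchy--Schwarz inequality. The Fokker--Planck operator only adds the source term $N\mm\theta$, so it needs no separate asymptotic analysis.
\end{itemize}
The first point is, to our knowledge, new. It is related to the known principle that a function with bounded Laplacian and a thick zero set grows quadratically, see \cite{KS,ALS}, and to the classical description of Zygmund spaces by higher differences \cite{Ste}. In the second point, the functional is that of \cite{BCGM}, and our integration by parts in time of the pressure term is a linearized form of the corrector of \cite{HKI,RS}. The possibility of including a vanishing noise is anticipated in a remark of \cite{RS}.

\subsection{Main results}

As in \cite{BCGM}, the potential $\Px$ is continuous, nonnegative, and tends to $+\infty$ at infinity; if $N\le2$, the same limit is required of $\Px+\mm\Gamma$. The equilibrium $\nee$ is the minimizer of
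\[
\int\Px\ud\mu+\frac12\iint\Gamma(x-y)\ud\mu(x)\ud\mu(y)
\]
among nonnegative measures of mass $\mm$. It has compact support and is characterized by Frostman's conditions \cite{ST,CGZ,Ser}: for some constant $C_*$, the function $\Pe=\Px+\Gamma\star\nee-C_*$ satisfies
\begin{equation}\label{frost}
\Pe\ge0\quad\text{quasi everywhere},\qquad\Pe=0\quad\text{quasi everywhere on }\operatorname{supp}\nee .
\end{equation}
The exceptional sets are negligible both for the Lebesgue measure and for $\nee$. The set $\cak=\{\Pe=0\}$ is bounded, since $\Pe\to+\infty$ at infinity. We assume:
\begin{itemize}
\item[H1)] $\cak$ is the closure of a non empty open set $\Omega$ of class $C^1$;
\item[H2)] $\Px\in C^3(\R^N)$, and $\Delta\Px>0$ on $\cak$.
\end{itemize}
These are the hypotheses of \cite{BCGM}, with $C^3$ in place of $C^{s+3}$. They hold for every positive definite quadratic potential, see Section~\ref{sec:quad}.

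We fix a solution $(V,p)$ of \eqref{LE} on $[0,T]$ such that, for some $s>1+N/2$,
\begin{equation}\label{reg}
V,\ \nabla p\in L^\infty(0,T;H^s(\Omega)),\qquad\partial_tV,\ \partial_t\nabla p\in L^\infty(0,T;H^{s-1}(\Omega)).
\end{equation}
This is the class provided by the local existence theory, see \cite{Tem} and \cite[Appendix A]{BCGM}. We denote by $\VV(t)$ any extension of $V(t)$ that is bounded in $H^s(\R^N)$, uniformly for $t\in[0,T]$.

The fluctuation of the potential is $\Psi_\eps=\eps^{-1/2}\,\Gamma\star(\rho_\eps-\nee)$, so that
\begin{equation}\label{split}
\frac1\eps\nabla(\Px+\Gamma\star\rho_\eps)=\frac1\eps\nabla\Pe+\frac1{\sqrt\eps}\nabla\Psi_\eps,
\qquad\rho_\eps-\nee=-\sqrt\eps\,\Delta\Psi_\eps .
\end{equation}
The energy modulated by a vector field $W$ is the sum of three nonnegative terms,
\[
\HH_{W,\eps}=\frac12\iint|v-W|^2f_\eps\ud v\ud x+\frac1\eps\int\Pe\,\rho_\eps\ud x+\frac12\int|\nabla\Psi_\eps|^2\ud x .
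\]
We keep the convention of \cite{BCGM} on solutions of \eqref{V}: they are regular and decaying enough for the usual balance laws to hold, and for weak solutions the computations are understood on the approximations that construct them. The laws we use are listed in Section~\ref{sec:laws} and in \eqref{ent}.

\begin{theorem}\label{main}
Assume H1), H2) and \eqref{reg}, and let $\gamma\in\{0,1\}$. There is a constant $C$, independent of $\eps$, $\theta$ and $f_\eps$, such that
\begin{equation}\label{rate}
\sup_{0\le t\le T}\HH_{\VV,\eps}(t)\le C\big(\HH_{\VV,\eps}(0)+\eps+\gamma\theta\big).
\end{equation}
If $\HH_{\VV,\eps}(0)\to0$ and $\gamma\theta_\eps\to0$ as $\eps\to0$, then, uniformly for $t\in[0,T]$,
\begin{itemize}
\item[i)] $\rho_\eps(t)$ converges to $\nee$ weakly-$\star$ in the space $\mathscr M^1(\R^N)$ of bounded measures;
\item[ii)] $\HH_{\VV,\eps}(t)$ converges to $0$;
\item[iii)] $J_\eps(t)$ converges weakly-$\star$ in $\mathscr M^1(\R^N)$ to $J(t)=\nee V(t)$, extended by $0$ outside $\Omega$.
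\end{itemize}
In particular $J_\eps\rightharpoonup J$ in $\mathscr M^1([0,T]\times\R^N)$, $J\in L^\infty(0,T;L^2(\R^N))$, $\nabla\cdot J=0$, and $J\cdot\nu=0$ on $\partial\Omega$.
\end{theorem}

For $\gamma=1$, the result of \cite{BCGM} is phrased in terms of a relative entropy. For $\tau>0$, put
\[
M_\tau=\frac{\mm}{(2\pi\tau)^{N/2}Z_\tau}\,e^{-h/\tau},\qquad
h=\frac{|v-\VV|^2}2+\frac{\Pe}\eps,\qquad
Z_\tau=\int e^{-\Pe/(\eps\tau)}\ud x,
\]
and
\[
\HH^{\mathrm{FP}}_{\VV,\eps}=\theta\iint f_\eps\ln\frac{f_\eps}{M_\theta}\ud v\ud x+\frac12\int|\nabla\Psi_\eps|^2\ud x .
\]
This functional is defined for small $\eps\theta$ exactly when
\begin{equation}\label{int}
\int e^{-\lambda\Pe}\ud x<\infty\qquad\text{for some }\lambda>0 .
\end{equation}
For $N\ge3$ we have $\Pe\ge\Px-C_*$, so \eqref{int} follows from the hypothesis $e^{-\lambda\Px}\in L^1$ of \cite{BCGM}.

\begin{theorem}\label{mainFP}
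In the setting of Theorem~\ref{main}, let $\gamma=1$ and assume \eqref{int}. For $2\lambda\eps\theta\le1$,
\[
\sup_{0\le t\le T}\big(\HH^{\mathrm{FP}}_{\VV,\eps}(t)+\HH_{\VV,\eps}(t)\big)\le C\big(\HH^{\mathrm{FP}}_{\VV,\eps}(0)+\eps+\theta\big).
\]
Hence, if $\HH^{\mathrm{FP}}_{\VV,\eps}(0)\to0$ and $\theta_\eps\to0$, then $\HH^{\mathrm{FP}}_{\VV,\eps}\to0$ uniformly on $[0,T]$, and i)--iii) hold.
\end{theorem}

\begin{remark}
These statements contain the four convergence theorems of \cite{BCGM}, which are Theorems 1.2 (ball), 2.6 (ellipsoid), 2.13 (general trap) and 4.6 (Fokker--Planck) in the arXiv version of February 2015. The limit current is printed there as $V$, but the proof identifies it as $\nee V$; the two agree for the isotropic potential above.
\end{remark}

Throughout, $C$ denotes a constant independent of $\eps$, $\theta$, $f_\eps$ and $t\in[0,T]$.

\section{The equilibrium density and its potential}

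\subsection{Quadratic potentials}\label{sec:quad}

This subsection only checks that quadratic traps satisfy our hypotheses; it is not used in the proof of the theorems. The computation is the classical one for the potential of an ellipsoid \cite[Chapter VII]{Kel}.

\begin{lem}
Let $\Px=\frac12\sum_jx_j^2/\lambda_j^2$ and $\Lambda=\sum_j\lambda_j^{-2}$. Then $\cak$ is an ellipsoid, which is a ball if the $\lambda_j$ are equal, and $\nee=\Lambda\mathbf 1_\cak$.
\end{lem}

\begin{proof}
For $b\in[0,\infty)^N\setminus\{0\}$ and $\tau\ge0$, set
\[
P(\tau)=\prod_k(1+b_k\tau)^{-1/2},\qquad Q(x,\tau)=\sum_j\frac{b_jx_j^2}{1+b_j\tau},\qquad
c_j(b)=\frac12\int_0^\infty\frac{b_jP(\tau)}{1+b_j\tau}\ud\tau .
\]
We have $\sum_jc_j=-\int_0^\infty P'=1$. On the simplex $\{b_j\ge0,\ \sum b_j=1\}$, the integrand of $c_j$ is at most $(1+\tau)^{-1}(1+\tau/N)^{-1/2}$. So $c$ maps the simplex continuously to itself, and $c_j=0$ exactly when $b_j=0$. Since it preserves each face, it has degree one and is onto. Choose $b$ with $c_j(b)=\lambda_j^{-2}/\Lambda$, taking equal $b_j$ if the $\lambda_j$ are equal. As $c$ is homogeneous of degree $0$, we can rescale $b$ so that the ellipsoid $K=\{Q(x,0)\le1\}$ has volume $\mm/\Lambda$.

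The function $\Phi(x)=\frac\Lambda4\int_0^\infty(Q(x,\tau)-1)_+P(\tau)\ud\tau$ is $C^1$, nonnegative, and vanishes exactly on $K$. For $x\notin K$, define $\sigma(x)>0$ by $Q(x,\sigma)=1$. The identity $|\nabla_xQ|^2=-4\partial_\tau Q$ gives $\nabla_xQ\cdot\nabla\sigma=4$, whence
\[
\partial_j\Phi=\frac\Lambda2x_j\int_0^\sigma\frac{b_jP}{1+b_j\tau}\ud\tau,\qquad
\Delta\Phi=\Lambda(1-P(\sigma))+\frac\Lambda4P(\sigma)\,\nabla_xQ\cdot\nabla\sigma=\Lambda .
\]
Moreover $|\partial_j(\Phi-\Px)|\le\Lambda|x|P(\sigma)=O(|x|^{1-N})$ at infinity. Thus $\Phi-\Px-\Gamma\star(\Lambda\mathbf 1_K)$ is harmonic and even, with bounded gradient, and is therefore constant. This is \eqref{frost} for the measure $\Lambda\mathbf 1_K$, with $\Pe=\Phi$.
\end{proof}

\subsection{General potentials}

We need only the following standard fact about the equilibrium. The mean value formula is enough to prove it.

\begin{lem}\label{lem:eq}
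Under H1) and H2), we have $\nee=\mathbf 1_\Omega\Delta\Px$. The function $\Pe$ is $C^1$ and nonnegative, it vanishes with its gradient on $\overline\Omega$, and $\Delta\Pe=\mathbf 1_{\R^N\setminus\Omega}\,\Delta\Px$.
\end{lem}

\begin{proof}
For $\nee$-almost every $x$ we have $\Pe(x)=0$, and then, for almost every $r\in(0,1)$,
\[
0\le\frac1{|\partial B_r|}\int_{\partial B(x,r)}\Pe-\Pe(x)\le Cr^2-\int_0^r\frac{\nee(B(x,\tau))}{|\partial B_\tau|}\ud\tau .
\]
The term $Cr^2$ comes from $\Px$, and the integral from the mean value formula for $\Gamma\star\nee$. Restricting the integral to $(r/2,r)$ gives $\nee(B(x,r/2))\le Cr^N$. Every small ball of positive mass contains such a point $x$, so $\nee$ has a bounded density. Hence $\Pe\in C^1$, and \eqref{frost} holds everywhere. Now $\nee=0$ outside $\cak$, $\nee=\Delta\Px-\Delta\Pe=\Delta\Px$ in $\Omega$, and $\cak\setminus\Omega$ has measure zero.
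\end{proof}

\begin{remark}
In \cite{BCGM}, H1) is worded as a condition on the interior $\Omega$ of $\cak$, and is then used in the form $\cak=\overline\Omega$. The distinction is harmless here. We use this equality only to know that $\cak\setminus\Omega$ has measure zero, and under H2) the free boundary $\partial\cak$ is negligible in any case \cite{Caf}.
\end{remark}

\section{Asymptotic analysis}

\subsection{The potential \texorpdfstring{$\Pe$}{} near the boundary}\label{sec:bd}

\begin{prop}\label{prop:key}
Under H1) and H2), there are a bounded open set $\mathcal N\supset\overline\Omega$ and a constant $C$ with the following property. If $U$ is a Lipschitz vector field supported in $\mathcal N$, and $\nabla\cdot(\nee U)=0$ in $\mathscr D'(\R^N)$, then
\[
|U\cdot\nabla\Pe|\le C\|U\|_{W^{1,\infty}}\,\Pe\qquad\text{in }\R^N .
\]
\end{prop}

The proof uses two identities. The first is Rellich's identity, the bilinear form of the stress tensor identity familiar from modulated energy estimates \cite{Bre,Ros}. For $U$ Lipschitz and compactly supported, let $S_U=DU+DU^T-(\nabla\cdot U)\,\mathrm{Id}$. Then, for smooth $\phi$ and $\psi$,
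\begin{equation}\label{rellich}
\int\big[(U\cdot\nabla\phi)\Delta\psi+(U\cdot\nabla\psi)\Delta\phi\big]\ud x=-\int S_U\nabla\phi\cdot\nabla\psi\ud x .
\end{equation}
Indeed, the left integrand plus $S_U\nabla\phi\cdot\nabla\psi$ is the divergence of
\[
(U\cdot\nabla\phi)\nabla\psi+(U\cdot\nabla\psi)\nabla\phi-(\nabla\phi\cdot\nabla\psi)U .
\]
By mollification, \eqref{rellich} extends to $C^1$ functions with locally bounded Laplacians.

The second identity involves a third difference of $\Gamma$. Given a unit vector $\omega$, let
\[
G(z)=-\Gamma(z)+3\Gamma(z-2\omega)-3\Gamma(z-4\omega)+\Gamma(z-6\omega).
\]
Both $G$ and $\nabla G$ are locally integrable. At infinity they are bounded like third and fourth derivatives of $\Gamma$, that is, by $C|z|^{-N-1}$ and $C|z|^{-N-2}$. Therefore
\begin{equation}\label{Gint}
\int\big(|G(z)|+(1+|z|)|\nabla G(z)|\big)\ud z<\infty ,
\end{equation}
and the value of this integral does not depend on $\omega$.

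\begin{lem}\label{lem:diff}
Let $u$ be continuous and compactly supported, with $\Delta u=g+\nabla\cdot F$, where $g$ and $F$ are bounded and compactly supported. If $r>0$ and $u$ vanishes at $x+2r\omega$, $x+4r\omega$ and $x+6r\omega$, then
\begin{equation}\label{diff}
u(x)=r^2\int G(z)\,g(x+rz)\ud z-r\int\nabla G(z)\cdot F(x+rz)\ud z .
\end{equation}
Furthermore, $\int_{\{z\cdot\omega<1\}}G\ud z=\frac12$.
\end{lem}

\begin{proof}
After a translation and a dilation, $x=0$ and $r=1$. Since $u=-\Gamma\star\Delta u$, we have
\[
u(y)=-\int\Gamma(z-y)g(z)\ud z+\int\nabla\Gamma(z-y)\cdot F(z)\ud z
\]
for every $y$, both sides being continuous. Adding the values at $y=0,2\omega,4\omega,6\omega$ with weights $1,-3,3,-1$ gives \eqref{diff}.

Apply this to $u(z)=\frac12(1-z\cdot\omega)_+^2\,\chi(z/\ell)$, with $\chi\in C_c^\infty$ equal to $1$ near the origin. We get $\frac12=\int G\,\Delta u$. As $\ell\to\infty$, $\Delta u$ stays bounded and tends almost everywhere to $\mathbf 1_{\{z\cdot\omega<1\}}$. The last assertion follows by dominated convergence.
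\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $d(x)=\operatorname{dist}(x,\overline\Omega)$. Fix an open ball $B\supset\overline\Omega$, and let $\phi$ be the product of $\Pe$ with a smooth cut-off equal to $1$ on $B$. By Lemma~\ref{lem:eq}, $\phi\in C_c^1$, $\Delta\phi$ is bounded, and $\Delta\phi=\mathbf 1_{\R^N\setminus\Omega}\Delta\Px$ in $B$. We apply Lemma~\ref{lem:diff} in turn to $\phi$, to $\nabla\phi$ and to $U\cdot\nabla\phi$, all of which vanish in $\Omega$.

\medskip\noindent
\emph{Step 1: $\Pe\ge c\,d^2$.} Let $x_0\in\partial\Omega$ and $\omega=-\nu(x_0)$. Near $x_0$, write $\Omega=\{\beta>0\}$, with $\beta\in C^1$ and $\nabla\beta(x_0)=\omega$. Let $x\notin\overline\Omega$ tend to $x_0$, and put $r=d(x)$. If $\bar x\in\partial\Omega$ is a nearest point to $x$, then $x=\bar x+r\nu(\bar x)=\bar x-r\omega+o(r)$. So, for fixed $z$,
\[
\beta(x+rz)=\beta(x+rz)-\beta(\bar x)=r\big(z\cdot\omega-1+o(1)\big).
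\]
Thus $x+rz$ eventually lies in $\Omega$ if $z\cdot\omega>1$, and outside $\overline\Omega$ if $z\cdot\omega<1$. In particular,
\begin{equation}\label{three}
x+2r\omega,\quad x+4r\omega,\quad x+6r\omega\ \in\ \Omega
\end{equation}
for $x$ close to $x_0$. Lemma~\ref{lem:diff}, with $g=\Delta\phi$ and $F=0$, and dominated convergence yield
\[
\frac{\Pe(x)}{d(x)^2}=\int G(z)\,\Delta\phi(x+rz)\ud z\ \xrightarrow[x\to x_0]{}\ \frac12\Delta\Px(x_0)>0 .
\]
Since $\partial\Omega$ is compact, we obtain $c>0$ and an open set $\mathcal N$, with $\overline\Omega\subset\mathcal N\subset B$, such that every $x\in\mathcal N\setminus\overline\Omega$ satisfies $\Pe(x)\ge c\,d(x)^2$, as well as \eqref{three} for $r=d(x)$ and some unit vector $\omega$.

\medskip\noindent
\emph{Step 2: $|\nabla\Pe|\le Cd$ in $\mathcal N$.} This is \eqref{diff} with $r=d(x)$, $u=\partial_j\phi$, $g=0$ and $F=(\Delta\phi)\,e_j$, where $e_j$ is the $j$-th basis vector.

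\medskip\noindent
\emph{Step 3: $|U\cdot\nabla\Pe|\le CLd^2$, where $L=\|U\|_{W^{1,\infty}}$.} Let $w=U\cdot\nabla\Pe=U\cdot\nabla\phi$. Reading $\psi$ as a test function in \eqref{rellich}, we find
\[
\Delta w=\nabla\cdot(U\Delta\phi+S_U\nabla\phi).
\]
Here $U\Delta\phi=U\Delta\Px-\nee U$. The second term is the only one that jumps across $\partial\Omega$, and it is divergence free by hypothesis. Hence
\[
\Delta w=g+\nabla\cdot F,\qquad g=\nabla\cdot(U\Delta\Px),\qquad F=S_U\nabla\Pe .
\]
We have $|g|\le CL$ by H2), and $|F|\le CLd$ in $\R^N$ by Step 2. Let $x\in\mathcal N\setminus\overline\Omega$ and $r=d(x)$. Since $d(x+rz)\le r(1+|z|)$, \eqref{diff}, \eqref{Gint} and Step 1 give
\[
|w(x)|\le CLr^2\int\big(|G(z)|+(1+|z|)|\nabla G(z)|\big)\ud z\le CL\,\Pe(x).
\]
At all other points, $w=0$.
\end{proof}

\subsection{Balance laws and a basic estimate}\label{sec:laws}

From now on we drop the index $\eps$. In view of \eqref{split}, multiplying \eqref{V} by $1$, $v$ and $|v|^2/2$ leads to
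\begin{gather}
\partial_t\rho+\nabla\cdot J=0,\label{mass}\\
\partial_tJ+\nabla\cdot\mathbb P+\gamma J=-\rho\Big(\frac1\eps\nabla\Pe+\frac1{\sqrt\eps}\nabla\Psi\Big),\label{mom}\\
\frac{\mathrm d}{\mathrm dt}\HH_0=-\gamma\iint|v|^2f\ud v\ud x+\gamma N\mm\theta .\label{ener}
\end{gather}
In \eqref{ener}, $\HH_0$ is the energy modulated by $W=0$. The work of the force has cancelled against the derivative of the two potential terms, by \eqref{mass} and \eqref{split}. Only the time-integrated form of \eqref{ener}, as an upper bound, will be needed.

The Poisson equation in \eqref{split} gives $\int(\rho-\nee)\varphi=\sqrt\eps\int\nabla\Psi\cdot\nabla\varphi$. Consequently, for every $\varphi\in H^1\cap L^\infty(\R^N)$ and every $W$,
\begin{equation}\label{CS}
\Big|\int(\rho-\nee)\varphi\ud x\Big|\le\frac14\|\nabla\Psi\|_{L^2}^2+\eps\|\nabla\varphi\|_{L^2}^2\le\frac12\HH_W+\eps\|\nabla\varphi\|_{L^2}^2 .
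\end{equation}

\subsection{Evolution of the modulated energy}

Normalize $p$ to have zero mean on each component of $\Omega$. Stein's linear extension operator \cite[Chapter VI]{Ste} is bounded from $H^\sigma(\Omega)$ to $H^\sigma(\R^N)$ for every $\sigma\ge0$ (by interpolation if $\sigma$ is not an integer). Applying it and then a fixed cut-off, we obtain extensions $U$ of $V$ and $q$ of $p$ that are supported in $\mathcal N$.

By \eqref{reg}, the functions $U$, $q$ and their first derivatives in $(t,x)$ are bounded in the algebra $H^1\cap L^\infty(\R^N)$, uniformly in time. Indeed, $H^{s-1}$ embeds in this space if $N\ge2$, while for $N=1$ the constraints in \eqref{LE} force $V=0$ and $p=0$. These constraints also give
\begin{equation}\label{div}
\nabla\cdot(\nee U)=0\qquad\text{in }\mathscr D'(\R^N).
\end{equation}

It suffices to prove \eqref{rate} with $U$ in place of $\VV$. Indeed, $|U-\VV|^2$ vanishes in $\Omega$ and is bounded in $H^1\cap L^\infty$, so that \eqref{CS} yields
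\[
\HH_\VV\le2\HH_U+\int(\rho-\nee)|U-\VV|^2\ud x\le3\HH_U+C\eps ,
\]
and the same holds with $U$ and $\VV$ exchanged.

We have $\HH_U=\HH_0+\int(\frac12\rho|U|^2-J\cdot U)\ud x$. By \eqref{mass} and \eqref{mom},
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\Big(\frac12\rho|U|^2-J\cdot U\Big)\ud x
={}&-\iint(v-U)\cdot\big(\partial_tU+(v\cdot\nabla)U\big)f\ud v\ud x+\gamma\int J\cdot U\ud x\\
&+\int\rho\,U\cdot\Big(\frac1\eps\nabla\Pe+\frac1{\sqrt\eps}\nabla\Psi\Big)\ud x .
\end{align*}
Next, \eqref{split}, \eqref{div} and \eqref{rellich} give
\[
\frac1{\sqrt\eps}\int\rho\,U\cdot\nabla\Psi\ud x=-\int(U\cdot\nabla\Psi)\Delta\Psi\ud x=\frac12\int S_U\nabla\Psi\cdot\nabla\Psi\ud x .
\]
Adding \eqref{ener} and setting $A=\partial_tU+(U\cdot\nabla)U+\gamma U$, we arrive at
\begin{equation}\label{dH}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\HH_U={}&-\iint(v-U)\cdot(DU+\gamma\,\mathrm{Id})(v-U)f\ud v\ud x+\frac12\int S_U\nabla\Psi\cdot\nabla\Psi\ud x\\
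&+\frac1\eps\int\rho\,U\cdot\nabla\Pe\ud x-\int(J-\rho U)\cdot A\ud x+\gamma N\mm\theta .
\end{aligned}
\end{equation}
The first two terms are at most $C\HH_U$, because $DU$ is bounded. So is the third, by Proposition~\ref{prop:key}.

For the fourth term, write $A=R-\nabla q$. By \eqref{LE}, $R$ vanishes in $\Omega$, and hence
\[
-\int(J-\rho U)\cdot R\ud x\le\frac12\iint|v-U|^2f\ud v\ud x+\frac12\int\rho|R|^2\ud x\le\HH_U+\frac12\int(\rho-\nee)|R|^2\ud x .
\]
By \eqref{mass} and \eqref{div}, the pressure contributes
\[
\int(J-\rho U)\cdot\nabla q\ud x=\frac{\mathrm d}{\mathrm dt}\int(\rho-\nee)q\ud x-\int(\rho-\nee)(\partial_tq+U\cdot\nabla q)\ud x .
\]
The function $\frac12|R|^2-\partial_tq-U\cdot\nabla q$ is bounded in $H^1\cap L^\infty$. Applying \eqref{CS} to it turns \eqref{dH} into
\[
\frac{\mathrm d}{\mathrm dt}\Big(\HH_U-\int(\rho-\nee)q\ud x\Big)\le C(\HH_U+\eps+\gamma\theta).
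\]
We integrate in time, and apply \eqref{CS} to $q(0)$ and $q(t)$:
\[
\frac12\HH_U(t)\le\frac32\HH_U(0)+C(\eps+\gamma\theta)+C\int_0^t\HH_U(\tau)\ud\tau .
\]
Gr\"onwall's lemma now proves \eqref{rate}.

\subsection{Limits of the density and of the current}

Suppose that $\HH_\VV(0)\to0$ and $\gamma\theta\to0$. Then \eqref{rate} gives ii), and also $\HH_U\to0$ uniformly on $[0,T]$. By the Cauchy--Schwarz inequality,
\[
\|J-\rho U\|_{L^1}\le(2\mm\HH_U)^{1/2}.
\]
For a $C_c^1$ function $\varphi$ and a $C_c^1$ vector field $\Theta$, it follows from this bound and \eqref{CS} that
\[
\int(\rho-\nee)\varphi\ud x\qquad\text{and}\qquad
\int(J-\nee U)\cdot\Theta\ud x=\int(J-\rho U)\cdot\Theta\ud x+\int(\rho-\nee)\,U\cdot\Theta\ud x
\]
tend to $0$ uniformly on $[0,T]$. Since $\rho$ and $J$ are bounded in $L^\infty(0,T;L^1)$, this extends by density to continuous test functions vanishing at infinity. We have proved i) and iii). Convergence in $\mathscr M^1([0,T]\times\R^N)$ follows by dominated convergence in time, and the listed properties of $\nee V$ are contained in \eqref{LE}, \eqref{reg} and \eqref{div}. The proof of Theorem~\ref{main} is complete.\qed

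\section{The relative entropy in the Fokker--Planck case}

Theorem~\ref{main} already covers $\gamma=1$. To prove Theorem~\ref{mainFP}, it remains to compare the two functionals.

Since $M_{2\theta}$ and $f$ have the same mass, Jensen's inequality gives $\iint f\ln(f/M_{2\theta})\ge0$. Therefore
\[
\theta\iint f\ln\frac f{M_\theta}\ud v\ud x\ge\theta\iint f\ln\frac{M_{2\theta}}{M_\theta}\ud v\ud x
=\frac12\iint hf\ud v\ud x-\theta\mm\ln\frac{2^{N/2}Z_{2\theta}}{Z_\theta}.
\]
We have $Z_\theta\ge|\Omega|$, and $Z_{2\theta}\le\int e^{-\lambda\Pe}\ud x$ because $2\lambda\eps\theta\le1$. Thus $\HH_\VV\le2\HH^{\mathrm{FP}}_\VV+C\theta$. Using this at $t=0$ in \eqref{rate}, we get
\begin{equation}\label{HFP}
\sup_{0\le t\le T}\HH_\VV(t)\le C\big(\HH^{\mathrm{FP}}_\VV(0)+\eps+\theta\big).
\end{equation}

Conversely, $\HH^{\mathrm{FP}}_\VV-\HH_\VV$ equals $\theta\iint f\ln f$ up to a constant independent of time. The transport terms in \eqref{V} conserve the entropy, so that
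\begin{equation}\label{ent}
\frac{\mathrm d}{\mathrm dt}\iint f\ln f\ud v\ud x=N\mm-4\theta\iint|\nabla_v\sqrt f|^2\ud v\ud x\le N\mm .
\end{equation}
Hence $\HH^{\mathrm{FP}}_\VV(t)\le\HH_\VV(t)+\HH^{\mathrm{FP}}_\VV(0)+N\mm\theta T$. Together with \eqref{HFP}, this is the estimate of Theorem~\ref{mainFP}. Conclusions i)--iii) follow from Theorem~\ref{main}, since $\HH_\VV(0)\to0$.\qed

\providecommand{\texorpdfstring}[2]{#1}
\end{document}
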